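\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\SU{\mathrm{SU}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\Nf{\mathcal N}
\newcommand\Hs{\mathcal H}
\newcommand\F{\mathbf F}
\newcommand\A{\mathbf A}
\newcommand\Mu{\mathsf M}
\newcommand\M{\mathbf M}
\newcommand\tM{\tilde{\mathbf M}}
\newcommand\poin{\mathbf P}
\newcommand\ph{\varphi}
\newcommand\e{\varepsilon}
\newcommand\am{\mathrm a}
\newcommand\bs{\backslash}

\begin{document}

\title[Completeness of Poincar\'e series for $\SU(2,1)$]{A short proof of the
completeness of generalized Poincar\'e series for $\SU(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

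\begin{abstract}
Bruggeman and Miatello proved that main parts of truncated Poincar\'e series
on $\SU(2,1)$ detect the abelian and the non-abelian Fourier coefficients of
square integrable automorphic forms. We give a short proof of their theorem,
for all types of representations. The meromorphic continuation of the series
and the nature of their poles are read off from one Fredholm equation,
quadratic in the spectral parameter. The proof uses no spectral decomposition,
no continuation of Eisenstein series, and no Maass--Selberg identity or
Wronskian orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the extent to which Poincar\'e series account for the
square integrable automorphic forms on $\SU(2,1)$. Such a series is the sum of
the translates, under a discrete group $\Gamma$, of a germ with prescribed
behavior along a unipotent subgroup $N$. Its scalar product with an
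automorphic form unfolds to a Fourier coefficient times an explicit integral.
Petersson \cite{Pe39} concluded from this that the holomorphic Poincar\'e
series on the upper half-plane span the cusp forms.

For Maass forms, Neunh\"offer \cite{Ne73} and Niebur \cite{Ni73} used germs
built from $I$-Bessel functions. These series grow exponentially, and cusp
forms appear only after continuation in the spectral parameter. Miatello and
Wallach \cite{MW89} developed this theory for groups of real rank one, with
germs attached to characters of $N$. If $N$ is not abelian, their series miss
the cusp forms whose abelian Fourier coefficients all vanish.

For $\SU(2,1)$, Bruggeman and Miatello \cite{BM21} added germs attached to the
infinite-dimensional representations of $N$. Their main result,
\cite[Theorem~6.1]{BM21}, says that a Fourier coefficient of a square
integrable automorphic form $f$ is non-zero exactly when $f$ is not orthogonal
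to the main part of a corresponding truncated Poincar\'e series. Their proof
is the only one known to us. It continues the series through the spectral
decomposition of $L^2(\Gamma\bs G)$. It then compares the order of the series
with a ``Wronskian order'', which is determined for each type of
representation.

Our goal is a shorter proof of this result, stated below as
Theorem~\ref{thm-compl}. It rests on two observations. First, the center of
the enveloping algebra forces the constant term of a truncated series to lie
on one explicit line. The series therefore solves a Fredholm equation that is
quadratic in the spectral parameter $\nu$. This gives the continuation to
$\CC$, and the positivity of two coefficients of the equation controls the
poles (Theorem~\ref{thm-mer}). Second, completeness does not require knowing
the order of the series. At a pole we pair the main part with itself, and at a
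regular point we vary the cut-off function.

The method has several sources. Truncation of the germ comes from \cite{MW89}.
Compactness after restriction of the constant term is due to Lax and Phillips
\cite{LP76}, and Colin de Verdi\`ere \cite{CdV83} used it to continue
Eisenstein series. Our equation encodes a Robin boundary condition on the
constant term. The closest earlier use of this that we know is by Balkenhol
\cite{Ba23}, for Eisenstein series on surfaces; see also \cite{LS}. As in the
work of Bernstein and Lapid \cite{BL24}, the equation is verified only in the
region of convergence. Pairing the main part with itself is Petersson's device,
and occurs in \cite[Lemma~7.6]{BM21}. The proof of Lemma~\ref{lem-nonzero}
condenses computations in \cite[\S8.1]{BM21}.

We use no result proved in \cite{BM21}. As in that paper, the germs and their
explicit formulas are taken from the local theory in \cite{BM23}; we state
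what is needed. One auxiliary assertion of \cite{BM21}, on simple poles at
$\nu=0$, is neither used nor recovered here. It is not part of the
completeness theorem; see \S\ref{sect-comp}.

\section{Preliminaries. The group $\SU(2,1)$}

We keep the conventions of \cite{BM21}. Let $G=\SU(2,1)=NAK$, with
$A=\{\am(t):t>0\}$, and let $M\cong \mathrm U(1)$ be the centralizer of $A$ in
$K$. We view $t$ as a function on $G$, by $t(n\am(t)k)=t$. Conjugation by
$\am(t)$ acts on the Lie algebra $\mathfrak n$ with eigenvalues $t,t,t^2$, and
$dg=t^{-5}\,dn\,dt\,dk$. The symbol $\doteq$ denotes equality up to a non-zero
constant factor.

\subsection{Discrete subgroups}\label{sect-ds}
Let $\Gamma\subset G$ be discrete, of finite covolume, with one cusp, and such
that $\Gamma_N=\Gamma\cap N$ is one of the standard lattices $\Lambda_\sigma$
of \cite{BM21}. It has finite index in
$\Gamma_P=\Gamma\cap NAM\subset NM$. We write $(\cdot,\cdot)$ and $\|\cdot\|$
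for the scalar product and the norm of $L^2(\Gamma\bs G)$. The \emph{constant
term} $\F_0u(g)$ is the mean of $u(ng)$ over $n\in\Gamma_N\bs N$.

We use three classical facts; see \cite{GR70}, \cite[Chapters I, II]{HC68}
and \cite{La76}.
\begin{enumerate}
\item[(G1)] There is $c_\Gamma>0$ with $t(g)\,t(\gamma g)\le c_\Gamma$ for all
$g\in G$ and $\gamma\in\Gamma\smallsetminus\Gamma_P$. For $T^2>c_\Gamma$, the
set $Z_T=\Gamma_P\bs\{t>T\}$ is an open subset of $\Gamma\bs G$ with compact
complement.
\item[(G2)] For $s>4$ the series $\sum_{\gamma\in\Gamma_N\bs\Gamma}
t(\gamma g)^s$ converges locally uniformly. Its part with
$\gamma\notin\Gamma_P$ is bounded on $Z_T$, being a multiple of $t^{4-s}$ plus
a rapidly decreasing function.
\item[(G3)] A smooth $K$-finite eigenfunction of the center $ZU(\mathfrak g)$
of the enveloping algebra that lies in $L^2(\Gamma\bs G)$ has polynomial
growth, so it is an automorphic form. For each automorphic form $f$, the
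difference $f-\F_0f$ is rapidly decreasing as $t\uparrow\infty$.
\end{enumerate}

Given $T$, let $\Pi u$ be equal to $\F_0u$ on $Z_T$ and to $0$ elsewhere. Then
$\Pi$ and $\Pi'=1-\Pi$ are orthogonal projections in $L^2(\Gamma\bs G)$.

\subsection{$K$-types}
The irreducible representations $\tau^h_p$ of $K$ have dimension $p+1$, with
$h\equiv p\bmod 2$. Let $r$ run over $-p,-p+2,\dots,p$. We fix a weight $q$ in
the same range and put $\tau=(h,p,q)$. The matrix coefficients
$\Phi_r={}^h\Phi^p_{r,q}$ of \cite[\S3]{BM23} are orthogonal in $L^2(K)$, and
$\|\Phi_r\|_K^2$ is proportional to $\binom p{(p+r)/2}$. On the left, $\Phi_r$
transforms by the character of $M$ with index
\[ j_r=\tfrac12(h-3r). \]
We extend $\Phi_r$ to $G$ by $\Phi_r(nak)=\Phi_r(k)$. A function has
\emph{type} $\tau$ if it has the form $\sum_rF_r(na)\,\Phi_r(k)$. For a
character $\psi$ of $ZU(\mathfrak g)$, let $\A^{(2)}(\psi)_\tau$ be the space
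of square integrable automorphic forms of type $\tau$ and character $\psi$.

\subsection{The center of the enveloping algebra}
Let $\psi[j,\nu]$ be the character of $ZU(\mathfrak g)$ on the principal
series with parameters $(j,\nu)\in\ZZ\times\CC$. So $t^{2+\nu}\Phi_r$ has
character $\psi[j_r,\nu]$. The Harish-Chandra isomorphism identifies
$ZU(\mathfrak g)$ with the symmetric polynomials in $j$, $\frac12(-j+3\nu)$,
$\frac12(-j-3\nu)$. The Casimir element $C$ corresponds to
$\nu^2-4+\frac13j^2$, and there is an element $C_3$ corresponding to
$j(j^2-9\nu^2)$. With $\partial=t\frac d{dt}-2$ we thus have, for functions
$y(t)$,
\begin{equation}\label{HC}
C(y\Phi_r)=\bigl(\partial^2-4+\tfrac13j_r^2\bigr)y\cdot\Phi_r,\qquad
C_3(y\Phi_r)=j_r\bigl(j_r^2-9\partial^2\bigr)y\cdot\Phi_r .
\end{equation}

From now on $j$ is one of the numbers $j_r$, and $\Phi$ is the corresponding
$\Phi_r$. We put $D=C+4-\frac13j^2$, so that
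\[ \psi[j,\nu](D)=\nu^2,\qquad D(y\Phi)=(\partial^2y)\,\Phi . \]
On functions of type $\tau$ we have $D=\sum_iX_i^2+c_\tau$, where $(X_i)$ is
an orthonormal basis of the Cartan complement of $\mathfrak k$ and $c_\tau$ is
real. In particular, $D$ is elliptic on these functions.

\section{Fourier terms and Poincar\'e series}

\subsection{Fourier term operators}
A non-trivial \emph{Fourier term order} $\Nf$ determines functions $w_r$ on
$\Gamma_N\bs N$. In the \emph{abelian case}, $\Nf$ is given by
$\beta\in\ZZ[i]\smallsetminus\{0\}$, and each $w_r$ is the character
$\chi_\beta$ of $N$. In the \emph{non-abelian case}, $\Nf$ is given by
$(\ell,c,d)$, with $0\ne\ell\in\frac\sigma2\ZZ$, $c\bmod 2\ell$ and $d$ odd.
We put
\begin{equation}\label{mk}
\e=\operatorname{sign}\ell,\qquad m_r=\tfrac\e6(d-2j_r)-\tfrac12,\qquad
\kappa_r=-m_r-\tfrac12-\tfrac\e4(h-r).
\end{equation}
If $m_r\in\ZZ_{\ge0}$, then $w_r$ is the theta function
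$\Theta_{\ell,c}(h_{\ell,m_r})$ of the normalized Hermite function of degree
$m_r$. Otherwise $w_r=0$. We need only that the non-zero $w_r$ are smooth and
have equal norms in $L^2(\Gamma_N\bs N)$.

A function of type $\tau$ has \emph{order} $\Nf$ if it has the form
\[ F(n\am(t)k)=\sum_r w_r(n)\,F_r(t)\,\Phi_r(k). \]
We call the $F_r$ its \emph{components}. The Fourier term operator $\F_\Nf$
is, for each $t$, the orthogonal projection onto such functions with respect
to
\[ \{F,F'\}(t)=\int_{\Gamma_N\bs N}\int_K
F(n\am(t)k)\,\overline{F'(n\am(t)k)}\,dk\,dn . \]
For $F$ and $F'$ of order $\Nf$,
\begin{equation}\label{br}
\{F,F'\}\doteq\sum_{r:\,w_r\neq0}\binom p{(p+r)/2}\,F_r\,\overline{F'_r}.
\end{equation}

\subsection{Poincar\'e series}\label{sect-Ps}
The germs are the families $\Mu(\nu)=\Mu_{\Nf;h,p,q}(j,\nu)$ of type $\tau$
and order $\Nf$ constructed in \cite[\S\S10, 13, 14]{BM23}. They are
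meromorphic on $\CC$, and $\Mu(\nu)$ has character $\psi[j,\nu]$. Each
component is $t^{2+\nu}$ times a holomorphic function of
$(\nu,t)\in(\CC\smallsetminus\ZZ_{\le-1})\times\CC$. (We put $\Mu=0$ if
$w_r=0$ for the index $r$ with $j_r=j$.)

A \emph{cut-off function} is a smooth function $\ph(t)$ equal to $1$ near $0$
and to $0$ near $\infty$. With
$\poin F(g)=\sum_{\gamma\in\Gamma_N\bs\Gamma}F(\gamma g)$, the
\emph{Poincar\'e series} and the \emph{truncated Poincar\'e series} are
\[ \M(\nu)=\poin\,\Mu(\nu),\qquad
\tM_\ph(\nu)=\poin\bigl(\ph\,\Mu(\nu)\bigr)\qquad(\re\nu>2). \]

In the coordinates $(n,t,k)$, an element of $\mathfrak g$ acts as a
combination, with coefficients smooth on $K$, of $t\frac d{dt}$, of vector
fields on $K$, and of $t$ or $t^2$ times left-invariant vector fields on $N$.
So all derivatives of $\Mu(\nu)$ are $O(t^{2+\re\nu})$ as $t\downarrow0$. By
(G2), both series converge absolutely, are holomorphic in $\nu$, and can be
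differentiated term by term. Moreover, $\poin|\ph\Mu(\nu)|$ and all
derivatives of $\tM_\ph(\nu)$ are bounded.

If $F$ vanishes for small $t$, the sum $\poin F$ is locally finite. Hence
\begin{equation}\label{fin}
\M(\nu)-\tM_\ph(\nu)=\poin\bigl((1-\ph)\Mu(\nu)\bigr),\qquad
R(\nu):=\poin\bigl((\nu^2-D)(\ph\,\Mu(\nu))\bigr)
\end{equation}
are meromorphic on $\CC$, with poles at most in $\ZZ_{\le-1}$. The support of
$R(\nu)$ lies in a fixed compact subset of $\Gamma\bs G$, and
\begin{equation}\label{pde}
(\nu^2-D)\,\tM_\ph(\nu)=R(\nu)\qquad(\re\nu>2).
\end{equation}

\section{Meromorphic continuation of Poincar\'e series}

The \emph{main part} of a meromorphic family at $\nu_0$ is its first non-zero
Laurent coefficient at $\nu_0$. The zero family has main part $0$.

\begin{thm}\label{thm-mer}
The families $\M$ and $\tM_\ph$ extend meromorphically to $\CC$, with values
in $C^\infty(\Gamma\bs G)$.
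\begin{enumerate}
\item[(i)] For $T$ sufficiently large there is a meromorphic family $u$ on
$\CC$ with values in $L^2(\Gamma\bs G)$, such that $\Pi u(\nu)$ is a multiple
of $\Phi$ on $Z_T$ and
\begin{equation}\label{Mu}
\tM_\ph(\nu)=\Pi'u(\nu)+(t/T)^{2-\nu}\,\Pi u(\nu).
\end{equation}
\item[(ii)] In $\re\nu\ge0$ the two families have the same poles, with the
same main parts. These poles are simple, except that a double pole may occur
at $0$.
\item[(iii)] The main part at such a pole $\nu_0$ lies in
$\A^{(2)}(\psi[j,\nu_0])_\tau$, except possibly for a simple pole at
$\nu_0=0$.
\end{enumerate}
\end{thm}

\rmrk{Remark} The type $\tau$ is arbitrary here. By \eqref{fin} and
\eqref{Mu}, near the cusp $\M(\nu)$ is square integrable up to its constant
term and finitely many translates of the germ.

\subsection{The constant term}
We fix $T$ with $T^2>c_\Gamma$, so large that $\ph=0$ on $[T,\infty)$ and
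$\ph=1$ on $(0,c_\Gamma/T]$.

\begin{lem}\label{lem-ct}
For $\re\nu$ large, $\F_0\tM_\ph(\nu)$ is a multiple of $t^{2-\nu}\Phi$ on
$Z_T$.
\end{lem}

\begin{proof}
By (G1), on $Z_T$ the function $\tM_\ph(\nu)$ is the sum of the translates of
$\Mu(\nu)$ by the $\gamma\notin\Gamma_P$. So it has character $\psi[j,\nu]$
there, and so has its constant term $\sum_ry_r(t)\Phi_r$. By \eqref{HC},
\[ \partial^2y_r=\bigl(\nu^2+\tfrac13(j^2-j_r^2)\bigr)y_r,\qquad
j_r(j_r^2-9\partial^2)y_r=j(j^2-9\nu^2)y_r . \]
Elimination of $\partial^2y_r$ gives
\[ (j_r-j)\bigl((2j_r+j)^2-9\nu^2\bigr)\,y_r=0 . \]
For $\re\nu$ large, only the component with $j_r=j$ remains. It is a
combination of $t^{2+\nu}$ and $t^{2-\nu}$, and it is bounded.
\end{proof}

\subsection{A Fredholm equation}
Let $H^1$ be the Hilbert space of $u\in L^2(\Gamma\bs G)$ of type $\tau$ for
which $\|u\|_1^2=\|u\|^2+\sum_i\|X_iu\|^2$ is finite. On $H^1$ we have the
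hermitian form
\[ Q(u,v)=\sum_i(X_iu,X_iv)-c_\tau\,(u,v). \]
Since $\Gamma\bs G$ is complete and has finite volume, Green's formula
$Q(u,v)=-(Du,v)$ holds for all $v\in H^1$ if $u$ is smooth and bounded, with
bounded derivatives. We work in the closed subspace
\[ \Hs=\bigl\{u\in H^1:\ \Pi u\text{ is a constant multiple of $\Phi$ on }
Z_T\bigr\}. \]

\begin{lem}\label{lem-cpt}
The inclusion $\Hs\to L^2(\Gamma\bs G)$ is compact.
\end{lem}

\begin{proof}
The derivative of $n\mapsto u(n\am(t)k)$ along $Y\in\mathfrak n$ is the value
of $Xu$, where $X=\mathrm{Ad}(\am(t)k)^{-1}Y$ is $O(1/t)$ as
$t\uparrow\infty$. Derivatives along $\mathfrak k$ are $L^2$-bounded on
functions of type $\tau$. So the Poincar\'e inequality on the compact manifold
$\Gamma_N\bs N$ gives, for $S\ge T$,
\[ \|u-\F_0u\|_{L^2(Z_S)}=O(1/S)\,\|u\|_1 . \]
For $u\in\Hs$ we also have $\|\F_0u\|_{L^2(Z_S)}=(T/S)^2\,\|\Pi u\|$. Thus the
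unit ball of $\Hs$ is uniformly small in $L^2(Z_S)$ for large $S$. On the
compact complement of $Z_S$ we apply Rellich's theorem.
\end{proof}

For $\nu\in\CC$ and $u,v\in\Hs$ we put
\begin{equation}\label{form}
a_\nu(u,v)=Q(u,v)+4(\nu-1)\,(\Pi u,\Pi v)+\nu^2\,(\Pi'u,\Pi'v).
\end{equation}

\begin{lem}\label{lem-eq}
For $\re\nu$ large, the function
$u(\nu)=\Pi'\tM_\ph(\nu)+(t/T)^{\nu-2}\,\Pi\tM_\ph(\nu)$ lies in $\Hs$, and
\begin{equation}\label{eq}
a_\nu\bigl(u(\nu),v\bigr)=\bigl(R(\nu),v\bigr)\qquad\text{for all }v\in\Hs .
\end{equation}
\end{lem}

\begin{proof}
Write $u=u(\nu)$. By Lemma~\ref{lem-ct}, $\Pi u$ is a multiple of $\Phi$ on
$Z_T$. We have
\[ \tM_\ph(\nu)=u+e,\qquad e=\bigl((t/T)^{2-\nu}-1\bigr)\,\Pi u . \]
The function $e$ is continuous and piecewise smooth, and it is bounded along
with its first derivatives. So $e\in H^1$ and $u\in\Hs$. Green's formula and
\eqref{pde} give
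\begin{equation}\label{green}
\bigl(R(\nu),v\bigr)=Q(u,v)+\nu^2(u,v)+Q(e,v)+\nu^2(e,v).
\end{equation}

Now $e$ is $N$-invariant on $Z_T$ and zero elsewhere. So in the last two terms
we may replace $v$ by a smooth function of type $\tau$ that equals $\Pi v$ on
$Z_T$. Since $D\Phi=4\Phi$, Green's formula gives $Q(e,v)=-4(e,v)$. Further,
\[ (e,v)=(\Pi u,\Pi v)\cdot4\int_1^\infty(x^{2-\nu}-1)\,\frac{dx}{x^5}
=\frac{2-\nu}{2+\nu}\,(\Pi u,\Pi v). \]
Hence the last two terms in \eqref{green} add up to
$-(\nu-2)^2(\Pi u,\Pi v)$. As $(u,v)=(\Pi u,\Pi v)+(\Pi'u,\Pi'v)$, this is
\eqref{eq}.
\end{proof}

\subsection{Continuation}
Write $a_\nu(u,v)=(L(\nu)u,v)_1$, with $L(\nu)$ a bounded operator on $\Hs$.
It is polynomial in $\nu$. The form $a_\nu(u,v)-(u,v)_1$ is bounded for the
$L^2$-norm, so $L(\nu)-1$ is compact by Lemma~\ref{lem-cpt}. For large real
$\nu$ we have $a_\nu(u,u)\ge\|u\|_1^2$, so $L(\nu)$ is invertible. By the
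analytic Fredholm theorem \cite[Theorem~VI.14]{RS80}, a holomorphic family of
compact perturbations of the identity on $\CC$ that is invertible at one point
has a meromorphic inverse. Therefore $u(\nu)$ extends to a meromorphic
$\Hs$-valued solution of \eqref{eq} on $\CC$.

Formula \eqref{Mu} now continues $\tM_\ph$ with values in
$L^2_{\mathrm{loc}}$. Equation \eqref{pde} persists in the sense of
distributions, so by elliptic regularity the continuation is meromorphic with
values in $C^\infty$. By \eqref{fin} the same holds for $\M$, and $\M(\nu)$
keeps the character $\psi[j,\nu]$. This proves (i) and the first sentence of
(ii).

\subsection{Poles and main parts}
By \eqref{Mu}, the families $u$ and $\tM_\ph$ have the same poles, with the
same orders. Let $\nu_0$ be a pole of order $m\ge1$ with $\re\nu_0\ge0$, and
let $v\ne0$ be the main part of $u$ at $\nu_0$. Since $R$ is holomorphic at
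$\nu_0$, equation \eqref{eq} gives $a_{\nu_0}(v,\cdot)=0$. In particular,
\[ 0=\im a_{\nu_0}(v,v)
=\im\nu_0\,\bigl(4\|\Pi v\|^2+2\re\nu_0\,\|\Pi'v\|^2\bigr). \]
So either $\nu_0$ is real, or $\Pi v=0$ and $\re\nu_0=0$. In both cases
$a_{\bar\nu_0}(v,\cdot)=a_{\nu_0}(v,\cdot)=0$, and complex conjugation gives
$a_{\nu_0}(\cdot,v)=0$. We subtract $a_{\nu_0}(u(\nu),v)=0$ from \eqref{eq}:
\begin{equation}\label{ord}
\bigl(R(\nu),v\bigr)=(\nu-\nu_0)\Bigl(4\bigl(\Pi u(\nu),\Pi v\bigr)
+(\nu+\nu_0)\bigl(\Pi'u(\nu),\Pi'v\bigr)\Bigr).
\end{equation}
The left-hand side is holomorphic at $\nu_0$. If $m\ge2$, it follows that
$4\|\Pi v\|^2+2\nu_0\|\Pi'v\|^2=0$, hence $\Pi v=0$ and $\nu_0=0$. The
right-hand side of \eqref{ord} is then $\nu^2(u(\nu),v)$, so $m=2$. This
completes (ii).

The common main part of $\M$ and $\tM_\ph$ is
$\Pi'v+(t/T)^{2-\nu_0}\,\Pi v$. It is smooth and has character
$\psi[j,\nu_0]$. It is square integrable if $\re\nu_0>0$ or $\Pi v=0$, and we
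have seen that this covers everything except a simple pole at $0$. With (G3)
we obtain (iii), and Theorem~\ref{thm-mer} is proved. \qed

\section{Statement of the completeness result}

\subsection{Preparation}
Table~\ref{tab} lists the infinite-dimensional irreducible unitarizable
$(\mathfrak g,K)$-modules, with spectral parameters $(j,\nu_0)$ and the
$K$-type $\tau^h_p$ of minimal dimension \cite[Theorem~16.1]{BM23}.

\begin{table}[ht]
{\small
\begin{tabular}{|c|l|l|c|}\hline
&type&spectral parameters&$(h,p)$\\ \hline
1&unitary principal series&$\nu_0\in i[0,\infty)$;&$(2j,0)$\\
&&$j$ zero or odd if $\nu_0=0$&\\ \hline
2&complementary series&$j=0$, $0<\nu_0<2$, or&$(2j,0)$\\
&&$j$ odd, $0<\nu_0<1$&\\ \hline
3&thin, $T^\pm_{-1}$&$j=\pm1$, $\nu_0=1$&$(2j,0)$\\ \hline
4&(anti)holomorphic d.s.t.&$\nu_0\equiv j\ (2)$, $0\le\nu_0\le|j|-2$
&$(2j,0)$\\ \hline
5&large d.s.t.&$\nu_0\equiv j\ (2)$, $\nu_0\ge\max(|j|,1)$
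&$(-j,\nu_0)$\\ \hline
6&thin, $T^\pm_k$, $k\ge0$&$j=\pm(2k+3)$, $\nu_0=1$&$(\pm(k+3),k+1)$\\ \hline
\end{tabular}}
\medskip
\caption{Isomorphism classes (d.s.t.\ = discrete series type).}\label{tab}
\end{table}

We fix parameters from the table, take $\tau=(h,p,p)$, and abbreviate
$\A=\A^{(2)}(\psi[j,\nu_0])_\tau$. Let $\Nf$ be a non-trivial Fourier term
order. The functions of type $\tau$, order $\Nf$ and character
$\psi[j,\nu_0]$ with polynomial growth as $t\uparrow\infty$ are the multiples
of one function $\Omega$, possibly zero \cite[Theorems A--D]{BM23}. The
\emph{Fourier coefficient} is the linear form $c_\Nf$ on $\A$ given by
\[ \F_\Nf f=c_\Nf(f)\,\Omega , \]
with $c_\Nf=0$ if $\Omega=0$. We denote by $P$ and $\tilde P_\ph$ the main
parts of $\M$ and $\tM_\ph$ at $\nu_0$.

\subsection{General completeness result}

\begin{thm}[Bruggeman and Miatello]\label{thm-compl}
Let $V$ be an infinite-dimensional irreducible $(\mathfrak g,K)$-module of
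square integrable automorphic forms, with parameters as in Table~\ref{tab},
and let $f\in V$ be non-zero of type $\tau$. For each non-trivial Fourier term
order $\Nf$, abelian or not, the following are equivalent:
\begin{enumerate}
\item[i)] $c_\Nf(f)\neq0$.
\item[ii)] $(f,\tilde P_\ph)\neq0$ for some cut-off function $\ph$.
\end{enumerate}
If $\M$ has a pole at $\nu_0$, then $\tilde P_\ph=P$ for all $\ph$.
Condition~i) implies that there is such a pole in rows 1--3 of the table, and
whenever $\nu_0=0$.
\end{thm}

\rmrk{Remarks} (1) This is \cite[Theorem~6.1]{BM21}. The last two sentences
make explicit the cases referred to there in which the main part does not
depend on the cut-off function.

(2) Condition i) holds for at least one $\Nf$. Otherwise $f$ would be
invariant under $N$ and its $\Gamma$-conjugates. These generate $G$, so $f$
would be constant. Hence the main parts detect every $V$.

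\subsection{Comparison}\label{sect-comp}
Equation \eqref{eq} replaces the treatment of the discrete and the continuous
spectrum in \cite[\S\S5.2--5.4]{BM21}. The computer-assisted Maass--Selberg
identity \cite[Proposition~7.1]{BM21} and the Wronskian orders
\cite[Theorem~7.8, \S8]{BM21} have no counterpart here. The local input
reduces to Lemmas \ref{lem-nonzero} and~\ref{lem-pole}. We do not discuss the
separate results on zeros and values of the families in
\cite[Propositions 6.2--6.4]{BM21}.

In \cite[Theorem~5.1 and Proposition~5.4]{BM21}, square integrability of the
main part is asserted for a simple pole at $0$ as well. By \eqref{Mu}, the
constant term of such a residue is a multiple of $t^2\Phi$, as for an
Eisenstein series at $\nu=0$. We see no reason for this multiple to vanish for
every $\Gamma$. Our proof of Theorem~\ref{thm-compl} covers this case whether
it vanishes or not.

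\section{Proof of the completeness result}

\subsection{Scalar product formula}
We put
\[ J_\ph(\nu)=\int_0^\infty\ph(t)\,\{\Mu(\nu),\Omega\}(t)\,\frac{dt}{t^5}. \]

\begin{lem}\label{lem-sp}
Let $f\in\A$. Then $(\tM_\ph(\nu),f)$ is meromorphic on an open right
half-plane containing $\nu_0$. Its Laurent coefficients are the absolutely
convergent scalar products of those of $\tM_\ph$ with $f$. For $\re\nu$ large,
\begin{equation}\label{sp}
\bigl(\tM_\ph(\nu),f\bigr)=\overline{c_\Nf(f)}\;J_\ph(\nu).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Mu}, the family $\tM_\ph$ is meromorphic with values in
$L^2(\Gamma\bs G)$ on $\re\nu>0$. This settles the first two assertions if
$\re\nu_0>0$. If $\re\nu_0=0$, then $p=0$ and $\F_0f=y\Phi$ with
$\partial^2y=\nu_0^2y$. No non-zero solution is square integrable at $\infty$
for $t^{-5}dt$. So $\F_0f=0$, and $f$ decreases rapidly by (G3). Then
\eqref{Mu} gives both assertions on all of $\CC$.

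If $F$ has type $\tau$ and order $\Nf$, and $\poin|F|$ is bounded, we can
unfold:
\begin{equation}\label{unf}
(\poin F,f)=\int_0^\infty\{F,f\}(t)\,\frac{dt}{t^5}
=\overline{c_\Nf(f)}\int_0^\infty\{F,\Omega\}(t)\,\frac{dt}{t^5}.
\end{equation}
The choice $F=\ph\,\Mu(\nu)$ gives \eqref{sp}.
\end{proof}

The next two lemmas are proved in Section~\ref{sect-loc}. In both we assume
condition i) of the theorem.

\begin{lem}\label{lem-nonzero}
The function $\{\Mu(\nu_0),\Omega\}$ is not identically zero.
\end{lem}

\begin{lem}\label{lem-pole}
In rows 1--3 of Table~\ref{tab}, and whenever $\nu_0=0$, the function
$(\tM_\ph(\nu),f)$ has a pole at $\nu_0$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm-compl}}
By Lemma~\ref{lem-sp},
\begin{equation}\label{orth}
(\tilde P_\ph,f')=0\qquad\text{for all $f'\in\A$ with }c_\Nf(f')=0 .
\end{equation}
So ii) implies i). Now let $c_\Nf(f)\ne0$. By Theorem~\ref{thm-mer}, at least
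one of the following three cases occurs.

\rmrk{A pole with $P\in\A$} Here $\tilde P_\ph=P\neq0$. Put
$\lambda=c_\Nf(P)/c_\Nf(f)$, and apply \eqref{orth} to $f'=P-\lambda f$. We
get $\bar\lambda\,(P,f)=\|P\|^2\neq0$.

\rmrk{A simple pole at $\nu_0=0$} Here $(\tM_\ph(\nu),f)$ has at most a simple
pole, with residue $(\tilde P_\ph,f)$. By Lemma~\ref{lem-pole} this residue is
not zero.

\rmrk{No pole} Here all truncated families are holomorphic at $\nu_0$. If
$\ph$ is a cut-off function and $\eta\in C_c^\infty(0,\infty)$, then
$\ph+\eta$ is a cut-off function too, and
$\tM_{\ph+\eta}(\nu)-\tM_\ph(\nu)=\poin(\eta\,\Mu(\nu))$. By \eqref{unf},
\[ \bigl(\tM_{\ph+\eta}(\nu_0),f\bigr)-\bigl(\tM_\ph(\nu_0),f\bigr)
=\overline{c_\Nf(f)}\int_0^\infty\eta(t)\,\{\Mu(\nu_0),\Omega\}(t)\,
\frac{dt}{t^5}. \]
By Lemma~\ref{lem-nonzero} we can choose $\eta$ so that this is non-zero. Then
one of the values $\tM_{\ph+\eta}(\nu_0)$, $\tM_\ph(\nu_0)$ is not orthogonal
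to $f$. That value is non-zero, so it is the main part of its family.

\medskip
Thus i) implies ii). The last two sentences of the theorem follow from
Theorem~\ref{thm-mer}(ii) and Lemma~\ref{lem-pole}. \qed

\section{Behavior of the Fourier terms near $t=0$}\label{sect-loc}

Both remaining lemmas are read off from the leading terms of the formulas in
Appendix~\ref{app}.

\begin{proof}[Proof of Lemma~\ref{lem-nonzero}]
If $p=0$, then \eqref{br} is a product of two non-zero real-analytic
functions.

Let $p\ge1$, and write $n=(p+r)/2$ and $\mu_r=|h-r|/2$. In the abelian case
\eqref{ab}, the phase of $\Mu_r\overline{\Omega_r}$ is $(-1)^n$. In the
non-abelian case \eqref{nab} it is $e^{\pi i(m_r/2-\kappa_r)}$, which by
\eqref{mk} also changes sign when $n$ increases by $1$. By \eqref{IM} and
\eqref{KW} there is, in both cases, a constant $b\ne0$ independent of $r$ such
that, as $t\downarrow0$,
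\[ \Mu_r\,\overline{\Omega_r}\ \sim\ b\,(-1)^n\,t^{2p+4}\cdot
\begin{cases}1/(2\mu_r)&\text{if }\mu_r>0,\\
\log(1/t)&\text{if }\mu_r=0.\end{cases} \]

The numbers $(h-r)/2$ are $p+1$ consecutive integers. If one of them is zero,
its term dominates the sum \eqref{br}. If not, we have $\mu_r=\mu+n$ with
$\mu\ge1$, after replacing $n$ by $p-n$ if necessary. Then
\[ \lim_{t\downarrow0}\,t^{-2p-4}\{\Mu(\nu_0),\Omega\}(t)
\doteq\sum_{n=0}^p\binom pn\frac{(-1)^n}{\mu+n}
=\int_0^1x^{\mu-1}(1-x)^p\,dx>0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-pole}]
In these cases $p=0$. By \eqref{p0} and \eqref{IM}, the component of
$\Mu(\nu)$ is $\alpha(\nu)\,t^{2+\nu}(1+O(t))$, locally uniformly in
$\re\nu>-1$, with $\alpha$ holomorphic and without zeros. The component $z(t)$
of $\Omega$ is real and non-zero. It solves a second order equation with a
regular singularity at $t=0$ and exponents $2\pm\nu_0$. So, for some
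$\delta>0$,
\[ z(t)=\begin{cases}
a\,t^{2-\nu_0}+O(t^{2-\nu_0+\delta})&\text{if }\nu_0>0,\\
a\,t^{2-\nu_0}+\bar a\,t^{2+\nu_0}+O(t^{2+\delta})
&\text{if }\nu_0\in i(0,\infty),\\
t^2(a\log t+a')+O(t^{2+\delta})&\text{if }\nu_0=0 .
\end{cases} \]
In the last two lines the displayed terms determine the solution, so $a\ne0$,
respectively $(a,a')\ne(0,0)$. In the first line $a\ne0$ by \eqref{KW}. For
this we note, in the non-abelian case, that
$\frac{1+\nu_0}2-\kappa_0=m_0+1+\frac12(\nu_0+\e j)$ is not an integer in
row~2 and is positive in row~3.

Hence $J_\ph$ converges and is holomorphic for $\re\nu>\re\nu_0$, and
\eqref{sp} holds there by continuation. As $\nu\to\nu_0$ in this half-plane,
\[ J_\ph(\nu)\doteq\begin{cases}
\alpha(\nu)\,a\,(\nu-\nu_0)^{-1}+O(1)&\text{if }\nu_0\ne0,\\
\alpha(\nu)\,(-a\,\nu^{-2}+a'\,\nu^{-1})+O(1)&\text{if }\nu_0=0 .
\end{cases} \]
This is unbounded, and $c_\Nf(f)\neq0$.
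\end{proof}

\appendix
\section{Explicit formulas and special functions}\label{app}

\subsection{Minimal $K$-types}
We quote the formulas for $\Mu$ and $\Omega$ from
\cite[\S10, Propositions 13.2, 14.4, 14.15, and Table~23]{BM23}. They are
collected, in the same normalization, in \cite[\S3.2 and \S B.3.2]{BM21}.
Formulas for the decaying functions go back to Koseki and Oda \cite{KO95} and
Ishikawa \cite{Is99}.

Suppose that a module in Table~\ref{tab} has a non-zero realization in
functions of order $\Nf$ with polynomial growth. This is so under condition i)
of Theorem~\ref{thm-compl}. Then all $w_r$ are non-zero, and the following
formulas hold up to non-zero factors independent of $r$ and $t$. We write
$x=2\pi|\beta|t$ in the abelian case and $x=2\pi|\ell|t^2$ in the non-abelian
case.

If $p=0$, the components of $\Mu(\nu)$ and $\Omega$ are
\begin{equation}\label{p0}
\begin{aligned}
&t^2I_\nu(x)&&\text{and}&&t^2K_{\nu_0}(x)&&\text{(abelian case)},\\
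&t\,M_{\kappa_0,\nu/2}(x)&&\text{and}&&t\,W_{\kappa_0,\nu_0/2}(x)
&&\text{(non-abelian case)}.
\end{aligned}
\end{equation}

If $p\ge1$, put $n=(p+r)/2$ and $\mu_r=|h-r|/2$. The components $\Mu_r$ of
$\Mu(\nu_0)$ and $\Omega_r$ of $\Omega$ are, in the abelian case,
\begin{equation}\label{ab}
\Mu_r=\Bigl(\frac{-i\beta}{|\beta|}\Bigr)^n\,t^{2+p}\,I_{\mu_r}(x),\qquad
\Omega_r=\Bigl(\frac{i\beta}{|\beta|}\Bigr)^n\,t^{2+p}\,K_{\mu_r}(x),
\end{equation}
and in the non-abelian case
\begin{equation}\label{nab}
\begin{aligned}
\Mu_r&=e^{\pi i(m_r-\kappa_r)}\,
\frac{\Gamma\bigl(\frac{1+\mu_r}2-\kappa_r\bigr)}{\sqrt{m_r!}\;\mu_r!}\,
t^{1+p}\,M_{\kappa_r,\mu_r/2}(x),\\
\Omega_r&=i^{m_r}\sqrt{m_r!}\;t^{1+p}\,W_{\kappa_r,\mu_r/2}(x).
\end{aligned}
\end{equation}
By \eqref{mk} we have $\frac{1+\mu_r}2-\kappa_r\ge m_r+1\ge1$, so the gamma
factor is finite.

\subsection{Bessel and Whittaker functions}
The following expansions as $x\downarrow0$ are in
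\cite[\S\S10.25--10.31, 13.14]{DLMF}. Locally uniformly in $\re\nu>-1$,
\begin{equation}\label{IM}
I_\nu(x)=\frac{(x/2)^\nu}{\Gamma(1+\nu)}\bigl(1+O(x)\bigr),\qquad
M_{\kappa,\nu/2}(x)=x^{(1+\nu)/2}\bigl(1+O(x)\bigr).
\end{equation}
For $\mu>0$ and some $\delta>0$,
\begin{equation}\label{KW}
\begin{aligned}
K_\mu(x)&=(x/2)^{-\mu}\bigl(\tfrac12\Gamma(\mu)+O(x^\delta)\bigr),\\
W_{\kappa,\mu/2}(x)&=x^{(1-\mu)/2}
\Bigl(\Gamma(\mu)\big/\Gamma\bigl(\tfrac{1+\mu}2-\kappa\bigr)
+O(x^\delta)\Bigr),\\
K_0(x)&=-\log x+O(1),\\
W_{\kappa,0}(x)&=x^{1/2}
\Bigl(-\log x\big/\Gamma\bigl(\tfrac12-\kappa\bigr)+O(1)\Bigr).
\end{aligned}
\end{equation}

\end{document}
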